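\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title{Refined multiplicity bounds in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore, Nagel and R\"omer sharpened the bounds of the multiplicity conjecture for Cohen-Macaulay algebras of codimension two and Gorenstein algebras of codimension three. We prove refinements of this kind in every codimension, over any field. In each codimension they are attained by algebras whose resolution is not pure. For Gorenstein algebras we extend Srinivasan's lower bound beyond quasi-pure resolutions, and we improve the upper bound of El Khoury, Kummini and Srinivasan. In the two original settings we find the optimal bounds whenever the degrees of the generators and of their syzygies overlap.
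\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $I$ is a proper graded ideal of codimension $c\ge2$ in a standard graded polynomial ring $R=K[x_1,\dots,x_n]$ over a field, and $e$ is the multiplicity of $R/I$. We write $F_i=\bigoplus_jR(-j)^{\beta_{i,j}}$ for the modules in the minimal free resolution of $R/I$. The least and the greatest $j$ with $\beta_{i,j}\ne0$ are denoted by $m_i$ and $M_i$. The resolution is \emph{pure} if $m_i=M_i$ for all $i$, and \emph{quasi-pure} if $M_{i-1}\le m_i$ for all $i$. Huneke and Miller \cite{HM} found that $c!\,e=m_1\cdots m_c$ for Cohen-Macaulay algebras with a pure resolution. Their formula led to the multiplicity conjecture of Herzog, Huneke and Srinivasan, which is now a theorem.

\begin{theorem}[Eisenbud and Schreyer \cite{ES}]\label{ES}
If $R/I$ is Cohen-Macaulay, then
\[
m_1\cdots m_c\le c!\,e\le M_1\cdots M_c .
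\]
\end{theorem}

Herzog and Srinivasan \cite{HS} had settled several cases, including the quasi-pure one. The general proof follows the program of Boij and S\"oderberg \cite{BS1}, who later obtained the upper bound without the Cohen-Macaulay hypothesis \cite{BS2}.

In low codimension more is known. Put $D=M_1-m_1+M_2-m_2$. Migliore, Nagel and R\"omer \cite{MNR} proved
\begin{equation}\label{mnr2}
m_1m_2+(M_2-M_1)D\le 2e\le M_1M_2-(m_2-m_1)D
\end{equation}
for Cohen-Macaulay algebras of codimension two, and
\begin{equation}\label{mnr3}
m_1m_2m_3+(M_3-M_2)^2D\le 6e\le M_1M_2M_3-\tfrac12M_3D
\end{equation}
for Gorenstein algebras of codimension three. Refinements by other invariants appear in \cite{MNR2} for space curves and in \cite{MNZ} for Gorenstein algebras of codimension three. We know of no earlier extension of \eqref{mnr2} to arbitrary codimension. The cone of Betti tables alone cannot provide one: for modules generated in degree zero with given $m_i$ and $M_i$, the ratio of the multiplicity to the number of generators comes arbitrarily close to either bound of Theorem \ref{ES}.

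Our main result is such an extension. Write $x_+=\max\{x,0\}$, and set
\[
\mu_l=\max\{m_l,M_{l-1}\},\qquad \nu_l=\min\{M_l,m_{l+1}\},
\]
with $\mu_1=m_1$ and $\nu_c=M_c$. For $1\le i\le c$ define
\[
L_i(j)=\prod_{l=1}^{i}(j-\mu_l)_+\prod_{l=i+1}^{c}(m_l-j)_+,\qquad
U_i(j)=\prod_{l=1}^{i-1}(j-M_l)_+\prod_{l=i}^{c}(\nu_l-j)_+ .
\]

\begin{theorem}\label{main}
Let $R/I$ be Cohen-Macaulay of codimension $c\ge2$. Then:
\begin{enumerate}
\item $\displaystyle c!\,e\ge\prod_{i=1}^cm_i+\sum_{i=1}^cL_i(M_i)+(c-1)!\,(M_c-\mu_c)\sum_{i=2}^c(M_{i-1}-m_i)_+$;
\item $\displaystyle c!\,e\le\prod_{i=1}^cM_i-\prod_{i=1}^c(M_i-m_1)-\sum_{i=2}^cU_i(m_i)$.
\end{enumerate}
For every $c$, each bound is attained by infinitely many algebras whose resolution is not pure.
\end{theorem}

For $c=2$, part (a) is exactly the lower bound in \eqref{mnr2}, and part (b) improves the upper bound by $(M_2-m_2)(M_1-m_2)_+$. Part (b) also implies the upper bound in \eqref{mnr3}. Its first correction term is valid for all graded ideals (Proposition \ref{nonCM}), which strengthens the bound of \cite{BS2}.

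Equality in Theorem \ref{ES} is known to force purity \cite{MNR,BS2}. We obtain a quantitative version.

\begin{corollary}\label{stab}
If $R/I$ is Cohen-Macaulay, then for all $i$
\[
M_i-m_i\le c\binom{c-1}{\lfloor (c-1)/2\rfloor}\min\Big\{e-\frac{m_1\cdots m_c}{c!},\ \frac{M_1\cdots M_c}{c!}-e\Big\}.
\]
\end{corollary}

Now let $R/I$ be Gorenstein and $k=\lfloor c/2\rfloor$. For quasi-pure resolutions Srinivasan \cite{Sr} proved
\begin{equation}\label{sri}
m_1\cdots m_kM_{k+1}\cdots M_c\le c!\,e\le M_1\cdots M_km_{k+1}\cdots m_c .
\end{equation}
El Khoury, Kummini and Srinivasan \cite{EKS} gave a form of the upper bound that holds for all Gorenstein algebras, and they left open the corresponding problem for the lower bound. Section \ref{sec3} treats both sides.

\begin{theorem}\label{gor}
Let $R/I$ be Gorenstein of codimension $c\ge2$. Put $N=m_c$, $k=\lfloor c/2\rfloor$ and $\tau_l=\min\{M_l,\lfloor N/2\rfloor\}$. If $c$ is even, let $\theta=2\nu_k$ and $\eta(x)=2$. If $c$ is odd, let $\theta=\nu_k+m_{k+1}$ and $\eta(x)=N-2x$. Then:
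\begin{enumerate}
\item $c!\,e\ge\theta\, m_1\cdots m_k\,\nu_{k+1}\cdots\nu_{c-1}$;
\item $c!\,e\le\Psi(0)-\Psi(m_1)$, where $\Psi(x)=\eta(x)\prod_{l=1}^k(\tau_l-x)(N-\tau_l-x)$.
\end{enumerate}
For every $c$, each bound is attained by an algebra whose resolution is not pure.
\end{theorem}

In the quasi-pure case $\nu_l=M_l$ and $\theta\ge N$, so (a) contains the lower bound in \eqref{sri}. The bound of \cite{EKS} is $\Psi(0)$, up to a parity issue explained in Remark \ref{parity}.

In Section \ref{sec4} we return to the two settings of \cite{MNR}. For $p\ge1$ put $\rho_p(x)=r(p-r)$, where $r$ is the remainder of $x$ modulo $p$.

\begin{theorem}\label{two}
Let $R/I$ be Cohen-Macaulay of codimension two. Put $p=m_2-m_1$, $g=M_2-M_1$ and $w=\max\{1,m_2-M_1\}$. Then:
\begin{enumerate}
\item $2e\ge m_1m_2+gD+\rho_p(m_1-g)$;
\item $2e\le M_1M_2-pD-(M_1-m_2+w)(M_2-m_2+w)-\rho_g(m_1-w)$.
\end{enumerate}
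If $m_2\le M_1$, each bound is attained by an algebra with the same $m_i$ and $M_i$.
\end{theorem}

\begin{theorem}\label{three}
Let $R/I$ be Gorenstein of codimension three with $m_2\le M_1$. Put $p=m_2-m_1$ and $v=M_1-m_2$, and let $r$ be the remainder of $m_1$ modulo $p$. Let $\varepsilon=1$ if $m_3$ is even, and $\varepsilon=0$ otherwise. Then:
\begin{enumerate}
\item $6e\ge m_1m_2(m_3+D)+r(p-r)(3v+2p+2r)$;
\item $4e\le m_1M_2^2+\frac13(m_1^3-m_1)-(v+1)^2-\varepsilon(m_1-1)$.
\end{enumerate}
Over an algebraically closed field, each bound is attained by a Gorenstein algebra with the same $m_i$ and $M_i$.
\end{theorem}

As a consequence, the upper bound in \eqref{sri} can fail in codimension three. This answers a question in \cite[Section 3]{MNR}. We do not determine the optimal bounds for every set of shifts outside the ranges stated in the last two theorems. Example \ref{naive} shows that the most direct generalization of \eqref{mnr2} is false.

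To prove Theorems \ref{main} and \ref{gor} we pull the resolution back to $(\PP^1)^c$ and twist it by line bundles. These line bundles push forward to the supernatural bundles of \cite{ES}, and the idea of pairing them with a resolution is due to Eisenbud and Schreyer; see also \cite{EE}. We vary the line bundle with the homological degree, and we estimate what is gained at each change by using a socle functional of the algebra. The Boij-S\"oderberg decomposition is not needed.

\section{Cohen-Macaulay algebras of arbitrary codimension}\label{sec2}

Field extensions and reduction modulo a regular sequence of linear forms preserve $e$ and the Betti numbers. So we assume that $K$ is algebraically closed, $n=c$, and $A=R/I$ is artinian. The resolution and its dual are both minimal resolutions. Hence the sequences $m=(m_1,\dots,m_c)$ and $M=(M_1,\dots,M_c)$ are strictly increasing, and so are $\mu$ and $\nu$. We compare sequences entrywise, identify an integer with a constant sequence, and write $P(d)=d_1\cdots d_c$.

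Embed $R$ in $T=K[t_1,\dots,t_c]$ by sending $x_k$ to the $k$-th elementary symmetric polynomial. We keep the grading $\deg x_k=1$ on $R$. A polynomial of degree $j$ in the $x_k$ has degree exactly $j$ in each $t_l$. Indeed, the coefficient of $t_c^j$ is its leading form evaluated at $1$ and the elementary symmetric polynomials in $t_1,\dots,t_{c-1}$.

The inclusion $R\subset T$ extends to a finite flat morphism
\[
\pi\colon(\PP^1)^c\to\PP^c=\operatorname{Proj}R[x_0]
\]
of degree $c!$, with $\pi^*\cO(1)=\cO(1,\dots,1)$. The algebra $B=T/IT$ has dimension $c!\,e$ over $K$. Pulling back the resolution of $A[x_0]$ gives exact sequences
\begin{equation}\label{ses}
0\to\cS_{i+1}\to\cF_i\to\cS_i\to0\qquad(1\le i\le c).
\end{equation}
Here $\cF_i=\bigoplus_j\cO(-j,\dots,-j)^{\beta_{i,j}}$, the sheaf $\cS_1$ is the ideal sheaf of $\operatorname{Spec}B$, and $\cS_{c+1}=0$.

For $d\in\mathbb Z^c$ put $\mathcal G\tw d=\mathcal G\otimes\cO(d_1-1,\dots,d_c-1)$. If $d$ is weakly increasing, the K\"unneth formula gives
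\begin{equation}\label{kun}
h^q(\cF_i\tw d)=\sum_j\beta_{i,j}\prod_{l\le q}(j-d_l)_+\prod_{l>q}(d_l-j)_+ .
\end{equation}
In particular this number is zero if $d_q\ge M_i$ or $d_{q+1}\le m_i$.

For $d\ge0$, the space $V_d=H^0(\cO\tw d)$ consists of the polynomials of degree less than $d_l$ in each $t_l$. Let $\overline V_d$ be its image in $B$, and put $\cH(d)=\dim\overline V_d$. Then
\begin{equation}\label{h01}
H^0(\cS_1\tw d)=V_d\cap IT,\qquad H^1(\cS_1\tw d)=B/\overline V_d .
\end{equation}
For $q\in\{0,1\}$ let $Z_i^q(d)$ be the kernel of the composite of connecting maps
\[
H^q(\cS_1\tw d)\to H^{q+1}(\cS_2\tw d)\to\dots\to H^{q+i-1}(\cS_i\tw d).
\]
Thus $0=Z^q_1(d)\subseteq\dots\subseteq Z^q_{c+1}(d)=H^q(\cS_1\tw d)$. A polynomial $f$ of degree at most $d'_l-d_l$ in each $t_l$ defines a morphism $\cO\tw d\to\cO\tw{d'}$. By naturality, multiplication by $f$ maps $Z_i^q(d)$ into $Z_i^q(d')$.

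\begin{lemma}\label{chase}
\begin{enumerate}
\item If $H^{q+l-1}(\cF_l\tw d)=0$ for $1\le l<i$, then $Z_i^q(d)=0$.
\item If $H^{q+l}(\cF_l\tw d)=0$ for $1\le l<i$ and $H^{q+l-2}(\cF_l\tw d)=0$ for $l>i$, then $Z^q_{i+1}(d)/Z^q_i(d)\cong H^{q+i-1}(\cF_i\tw d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the cohomology sequences of \eqref{ses}. In (a) the first $i-1$ connecting maps are injective. In (b) they are surjective, so the quotient is the kernel of the next connecting map. This kernel is the image of $H^{q+i-1}(\cF_i\tw d)$. Descending induction on $l$ gives $H^{q+l-2}(\cS_l\tw d)=0$ for $l>i$. The case $l=i+1$ shows that $H^{q+i-1}(\cF_i\tw d)$ maps injectively.
\end{proof}

Apply (a) with $i=c+1$, once for $q=0$, $d=m$ and once for $q=1$, $d=M$. This gives
\begin{equation}\label{ends}
\cH(m)=P(m),\qquad\cH(M)=c!\,e,
\end{equation}
which already implies Theorem \ref{ES}.

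The last term in Theorem \ref{main}(a) requires two more lemmas. The first is a weak form of Green's restriction theorem \cite{G} for a curve of linear forms; compare Caviglia \cite{C}. We include a proof, which follows Green's argument. For $z\in K$ let
\[
\ell_z=z^{c-1}x_1+z^{c-2}x_2+\dots+x_c,\qquad\text{so that}\qquad\prod_{k=1}^c(t_k+z)=\ell_z+z^c .
\]

\begin{lemma}\label{green}
Let $G$ be a graded quotient ring of $R$, and let $j,h\ge0$. There are $z_1,\dots,z_h\in K$ with
\[
\dim\ell_{z_1}\cdots\ell_{z_h}G_j\ge\min\{j+1,\dim G_{j+h}\}.
\]
\end{lemma}

\begin{proof}
We first show by induction on $j\ge1$ that $\dim\ell_zG_{j-1}\ge\min\{j,\dim G_j\}$ for all but finitely many $z$. Let $\delta$ be the largest value of $\dim\ell_zG_{j-1}$. It is taken for all but finitely many $z$, and we fix one such $z$. Suppose that $\delta<j$. Note that the $\ell_y$ for any $c$ distinct values of $y$ span $R_1$. If $j=1$, this gives $G_1=0$.

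If $j\ge2$, the ring $G'=G/(0:\ell_z)$ has $\dim G'_{j-1}=\delta\le j-1$. By induction $\ell_yG'_{j-2}=G'_{j-1}$ for almost all $y$. For these $y$,
\[
\ell_zG_{j-1}=\ell_z\ell_yG_{j-2}\subseteq\ell_yG_{j-1},
\]
and equality holds by the choice of $\delta$. Hence $G_j=\ell_zG_{j-1}$, as needed.

The lemma now follows by induction on $h$. Choose $z_1$ by the above in degree $j+h$, and pass to $G/(0:\ell_{z_1})$.
\end{proof}

Put $N=M_c$, so that $s=N-c$ is the top degree of $A$. Choose a nonzero linear form $\Phi\colon R\to K$ that vanishes on $I$ and on all $R_j$ with $j\ne s$. The ring $G=R/\operatorname{Ann}\Phi$ is Gorenstein of socle degree $s$. Now $\Phi$ is an element of least degree in $\operatorname{Hom}_K(A,K)$, and this module is resolved by the dual of the resolution of $A$. Therefore
\begin{equation}\label{gap}
G_j=R_j\quad\text{for }j<M_c-M_{c-1}.
\end{equation}
In particular $M_c-M_{c-1}\le m_1$.

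Let $\partial\colon T\to R$ be the $R$-linear divided difference operator
\[
\partial f=\Big(\sum_{\sigma\in S_c}\operatorname{sgn}(\sigma)\,\sigma f\Big)\Big/\prod_{k<l}(t_l-t_k).
\]
The linear form $\lambda=\Phi\circ\partial$ is defined on $B$. If $f$ has degree at most $N-2$ in each $t_l$, then $\partial f$ has degree at most $s-1$. Thus
\begin{equation}\label{kill}
\lambda(V_{N-1})=0 .
\end{equation}

We also need a matrix $\Gamma_r$ of size $r!$. Its rows are indexed by the $a\in\mathbb Z^r$ with $0\le a_k\le k-1$, and its columns by the $b\in\mathbb Z^r$ with $0\le b_k\le r-k$. The entry $\Gamma_r(a,b)$ is the sign of $a+b$ if this is a permutation of $(0,\dots,r-1)$, and is zero otherwise. In other words, it is the divided difference of $t^{a+b}$ in $r$ variables.

This matrix is invertible over every field. Indeed, the $t^a$ and the $t^b$ are two standard bases of $K[t_1,\dots,t_r]$ modulo the elementary symmetric polynomials. That quotient is a complete intersection, and the divided difference induces a linear form on it that is nonzero on the socle.

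The next lemma bounds the rank of what is called a Young flattening of $\Phi$ in \cite{LO}.

\begin{lemma}\label{rank}
Let $1\le\gamma\le M_c-M_{c-1}$. Let $d'$ be obtained from $d$ by adding one to an entry $d_i$ with $\gamma-1\le d_i\le N-\gamma$. Assume that the remaining entries $y_1,\dots,y_{c-1}$ satisfy
\[
\gamma+k-1\le y_k\le N-\gamma-(c-1-k).
\]
Then the pairing $V_{d'}\times V_{N-d}\to K$, $(f,g)\mapsto\lambda(fg)$, has rank at least $(c-1)!\,\gamma$.
\end{lemma}

\begin{proof}
Permuting the $t_l$ changes $\lambda$ only by a sign, so we may take $i=c$. The condition on $y_1$ shows that $h=s-2\gamma+2\ge0$. By duality in $G$ and \eqref{gap},
\[
\dim G_{\gamma-1+h}=\dim G_{\gamma-1}=\dim R_{\gamma-1}\ge\gamma .
\]
Lemma \ref{green} provides $\ell=\ell_{z_1}\cdots\ell_{z_h}$ with $\dim\ell G_{\gamma-1}\ge\gamma$. So the bilinear form $(u,v)\mapsto\Phi(uv\ell)$ on $R_{\gamma-1}$ has rank at least $\gamma$.

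Put $Q(t)=(t+z_1)\cdots(t+z_h)$. Choose factorizations $Q=Q_kQ_k'$ for $k<c$ and $t^{c-1}Q=Q_cQ_c'$ with
\begin{align*}
\deg Q_k&=y_k-\gamma-k+1,&\deg Q_k'&=N-y_k-\gamma-(c-1-k),\\
\deg Q_c&=d_c-\gamma+1,&\deg Q_c'&=N-d_c-\gamma .
\end{align*}
These degrees are nonnegative and have the correct sums. For $u,v\in R_{\gamma-1}$ and for row and column indices $a,b$ of $\Gamma_{c-1}$, we have
\[
f=u\,t^a\prod_{k=1}^cQ_k(t_k)\in V_{d'},\qquad g=v\,t^b\prod_{k=1}^cQ'_k(t_k)\in V_{N-d}.
\]
The product $\prod_kQ(t_k)$ lies in $R$ and has leading form $\ell$. Moreover $\partial(t^{a+b}t_c^{c-1})=\Gamma_{c-1}(a,b)$. Hence
\[
\lambda(fg)=\Phi(uv\ell)\,\Gamma_{c-1}(a,b).
\]
This Kronecker product has rank at least $\gamma\,(c-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $Y_i(d)\subseteq B$ be the preimage of $Z^1_i(d)$. It contains $\overline V_d$ and grows with $i$ and $d$. Put $d^i=(\mu_1,\dots,\mu_i,m_{i+1},\dots,m_c)$. Then $d^1=m$, and there is a chain
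\[
\overline V_m=Y_1(d^1)\subseteq Y_2(d^1)\subseteq Y_2(d^2)\subseteq Y_3(d^2)\subseteq\dots\subseteq Y_{c+1}(d^c)=B .
\]
We estimate its two kinds of steps. First,
\begin{equation}\label{step1}
\dim Y_{i+1}(d^i)/Y_i(d^i)\ge\sum_j\beta_{i,j}L_i(j).
\end{equation}
If $d^i$ is not weakly increasing, then $\mu_i>m_{i+1}$ and $L_i=0$. Otherwise Lemma \ref{chase}(b) applies with $q=1$, because $d^i_{l+1}\ge M_l$ for $l<i$ and $d^i_l=m_l$ for $l>i$. Then \eqref{kun} gives equality in \eqref{step1}.

Second, with $\gamma=M_c-\mu_c$, we claim that for $2\le i\le c$
\begin{equation}\label{step2}
\dim Y_i(d^i)/Y_i(d^{i-1})\ge(c-1)!\,\gamma\,(\mu_i-m_i).
\end{equation}
We may assume $\gamma\ge1$. Since $M_l\le N-1$ for $l<c$, Lemma \ref{chase}(a) gives $Y_i(N-1)=\overline V_{N-1}$. For $0\le d\le N-1$, naturality and \eqref{kill} therefore imply
\[
\lambda\big(V_{N-d}\cdot Y_i(d)\big)\subseteq\lambda\big(Y_i(N-1)\big)=0 .
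\]
If $d'\ge d$, then $Y_i(d')$ contains $\overline V_{d'}$. So $\dim Y_i(d')/Y_i(d)$ is at least the rank of the pairing on $V_{d'}\times V_{N-d}$.

We pass from $d^{i-1}$ to $d^i$ by raising the $i$-th entry from $m_i$ to $\mu_i$ in unit steps. The other entries satisfy $m_k\le y_k\le\mu_{k+1}$. The sequences $m$ and $\mu$ are strictly increasing, $\gamma\le M_c-M_{c-1}\le m_1$, and $\mu_c=N-\gamma$. Hence Lemma \ref{rank} applies to every unit step, which proves \eqref{step2}.

Adding up and using \eqref{ends}, we obtain
\begin{equation}\label{lowB}
c!\,e\ge P(m)+\sum_{i\ge1}\sum_j\beta_{i,j}L_i(j)+(c-1)!\,\gamma\sum_{i=2}^c(\mu_i-m_i).
\end{equation}
The bound follows, since $\beta_{i,M_i}\ge1$ and $\mu_i-m_i=(M_{i-1}-m_i)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Now put $d^i=(M_1,\dots,M_{i-1},\nu_i,\dots,\nu_c)$, so that $\nu=d^1\le\dots\le d^c=M$. We have
\begin{equation}\label{step3}
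\dim Z^0_{i+1}(d^i)/Z^0_i(d^i)\ge\sum_j\beta_{i,j}U_i(j).
\end{equation}
Indeed, if $d^i$ is not weakly increasing, then $U_i=0$. Otherwise Lemma \ref{chase}(b) applies with $q=0$, because $d^i_l=M_l$ for $l<i$ and $d^i_{l-1}\le m_l$ for $l>i$.

Let $f_1\in I$ be a nonzero form of degree $m_1$, and let $X_i(d)$ be the image of $Z_i^0(d)\subset T$ in $T/f_1T$. Since $f_1$ has degree exactly $m_1$ in each $t_l$, we have $V_d\cap f_1T=f_1V_{d-m_1}$ for $d\ge m_1$. This space comes from $H^0(\cF_1\tw d)$, so it lies in $Z_2^0(d)$. Thus
\[
\dim X_i(d)=\dim Z_i^0(d)-P(d-m_1)\qquad(i\ge2).
\]
Consider the chain
\[
X_2(d^1)\subseteq X_2(d^2)\subseteq X_3(d^2)\subseteq\dots\subseteq X_{c+1}(d^c).
\]
By \eqref{h01} and \eqref{ends}, its last member has dimension $P(M)-c!\,e-P(M-m_1)$. By \eqref{step3}, its first member has dimension at least $\sum_j\beta_{1,j}U_1(j)-U_1(m_1)$. Using \eqref{step3} for $i\ge2$ as well, we get
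\begin{equation}\label{upB}
P(M)-c!\,e\ge P(M-m_1)-U_1(m_1)+\sum_{i\ge1}\sum_j\beta_{i,j}U_i(j).
\end{equation}
The bound follows, since $\beta_{i,m_i}\ge1$.
\end{proof}

\begin{remark}
The equations of Peskine and Szpiro \cite{PS} say that
\begin{equation}\label{ps}
c!\,e=\sum_{i\ge0}\sum_j(-1)^i\beta_{i,j}f(j)
\end{equation}
for every polynomial $f$ with leading term $(-x)^c$. If the resolution is quasi-pure, then $\mu=m$ and $\nu=M$. In that case \eqref{lowB} and \eqref{upB} are equalities, as one sees by taking $f=\prod(m_l-x)$ and $f=\prod(M_l-x)$. The quasi-pure case in \cite{HS} rests on the same equations.
\end{remark}

The following examples complete the proof of Theorem \ref{main}. Both ideals are stable, so their shifts can be read off from \cite{EK}.

\begin{example}
Let $2\le a<b$. First let $I$ be generated by $x_c^b$ and all monomials of degree $a$ other than $x_c^a$. Then $m_l=a+l-1$, $M_l=b+l-1$ and $c!\,e=P(m)+c!\,(b-a)$. The correction terms in (a) add up to
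\[
(c-1)!\,(b-a+c-1)+(c-1)!\,(c-1)(b-a-1)=c!\,(b-a),
\]
so equality holds.

Next let $I=(x_1^a)+(x_1,\dots,x_c)^b$. Then $m_1=a$, $M_l=b+l-1$ and $c!\,e=P(M)-P(M-a)$. So equality holds in (b).
\end{example}

\begin{proof}[Proof of Corollary \ref{stab}]
We may assume that the resolution is not pure. If $k$ is the last index with $m_k<M_k$, then $\mu_k<M_k$. Since $\mu$ and $M$ are strictly increasing,
\[
L_k(M_k)\ge(k-1)!\,(c-k)!\,(M_k-m_1).
\]
If $k$ is the first such index, then $\nu_k>m_k$, and likewise
\[
U_k(m_k)\ge(k-1)!\,(c-k)!\,(M_c-m_k).
\]
In each case the last factor is at least $\max_i(M_i-m_i)$. Now apply Theorem \ref{main}, noting that $P(M-m_1)\ge U_1(m_1)$.
\end{proof}

Part of the upper bound survives for algebras that are not Cohen-Macaulay.

\begin{proposition}\label{nonCM}
Every graded ideal $I$ of codimension $c$ in $K[x_1,\dots,x_n]$ satisfies
\[
c!\,e\le\prod_{i=1}^cM_i-\prod_{i=1}^c(M_i-m_1).
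\]
\end{proposition}

\begin{proof}
We may assume that $K$ is algebraically closed and $n>c$. Restrict the sheafified resolution to a general $\PP^c\subseteq\PP^{n-1}$. It stays exact and resolves a finite scheme of length $e$. A given form of degree $m_1$ in $I$ restricts to a nonzero form. Now pull back by $\pi$.

We still have $M_1<\dots<M_c$, because $0\to F_0^*\to\dots\to F_c^*$ is a minimal resolution. So $H^l(\cF_l\tw M)=0$ for all $l\ge1$: use \eqref{kun} for $l\le c$ and the dimension of $(\PP^1)^c$ for $l>c$. As in Lemma \ref{chase}(a), it follows that $H^1(\cS_1\tw M)=0$. Therefore $P(M)-c!\,e=h^0(\cS_1\tw M)\ge P(M-m_1)$.
\end{proof}

\section{Gorenstein algebras of arbitrary codimension}\label{sec3}

We keep the notation of Section \ref{sec2} and assume that $A$ is Gorenstein. The resolution is self-dual, so $m_l+M_{c-l}=N$ for $0<l<c$. In particular $N\ge2m_1$.

\begin{proof}[Proof of Theorem \ref{gor}]
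(a) For $u,v\in A$ and indices $a,b$ of $\Gamma_c$ we have $\lambda(ut^a\cdot vt^b)=\Phi(uv)\Gamma_c(a,b)$. Hence the form $\lambda(fg)$ on $B$ has rank $c!\,e$, that is, it is nondegenerate. By \eqref{kill} the spaces $\overline V_d$ and $\overline V_{N-d}$ are orthogonal. Thus
\begin{equation}\label{CB}
\cH(d)+\cH(N-d)\le c!\,e\qquad(0\le d\le N).
\end{equation}
The function $\cH$ is symmetric. By \eqref{ends} the monomials in $V_m$ are linearly independent in $B$, so $\cH(d)\ge\prod_l\min\{d_l,m_l\}$.

Take $d=(m_1,\dots,m_k,M_k,\dots,M_{c-1})$. Then
\[
\cH(d)\ge m_1\cdots m_k\,\nu_k\cdots\nu_{c-1}.
\]
If $c$ is even, $N-d$ is a permutation of $d$. If $c$ is odd, it is a permutation of $(m_1,\dots,m_{k+1},M_{k+1},\dots,M_{c-1})$, and so $\cH(N-d)\ge m_1\cdots m_{k+1}\nu_{k+1}\cdots\nu_{c-1}$. In both cases \eqref{CB} gives the claim.

(b) Take $d=(\tau_1,\dots,\tau_k,N-\tau_k,\dots,N-\tau_1)$, with an additional middle entry $\lfloor N/2\rfloor$ if $c$ is odd. This sequence is weakly increasing, and $m_1\le d\le N-m_1$. The multiples of $f_1$ in $V_d$ vanish in $B$, so
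\begin{equation}\label{half1}
\cH(d)\le P(d)-P(d-m_1).
\end{equation}

For $l\le k$, either $d_l=M_l$ or $d_{l+1}-d_l\le1$. For $k<l<c$ we have $d_{l+1}=\max\{m_l,\lceil N/2\rceil\}$, so either $d_{l+1}=m_l$ or $d_{l+1}-d_l\le1$. By \eqref{kun}, $H^l(\cF_l\tw d)=0$ for $1\le l<c$. Lemma \ref{chase}(a) now embeds $B/\overline V_d$ in the kernel of
\[
H^c(\cF_c\tw d)\to H^c(\cF_{c-1}\tw d).
\]
The source has dimension $P(N-d)$. By self-duality, one component of $F_c\to F_{c-1}$ is a nonzero form of degree $m_1$. On top cohomology this component is a surjection onto a space of dimension $P(N-d-m_1)$. Hence
\begin{equation}\label{half2}
c!\,e-\cH(d)\le P(N-d)-P(N-d-m_1).
\end{equation}
Add \eqref{half1} and \eqref{half2}, and observe that $P(d-x)+P(N-d-x)=\Psi(x)$.

The assertion on equality is checked in the next example.
\end{proof}

\begin{example}
For a complete intersection of type $(a,\dots,a,2a)$ we have $m_l=la$ and $M_l=\nu_l=(l+1)a$ for $l<c$. Both sides of (a) equal $2\,c!\,a^c$.

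Bound (b) is an equality whenever $c=2$. Let $c\ge3$. Suppose that $N-c=2t$ is even, and that the forms of degree at most $t$ in $I$ are the multiples of one nonzero form of degree at most $t$. The $h$-vector $(1,c-1,1)$ is an instance. By self-duality, the only shifts of $F_1,\dots,F_{c-1}$ are one copy of $m_1$ in $F_1$, one copy of $N-m_1$ in $F_{c-1}$, and copies of $t+l$ in $F_l$. Hence $\tau_l=t+l$, and all the numbers $t+1,\dots,t+c-1$ are roots of $\Psi$. Formula \eqref{ps} with $f=\Psi/2$ gives equality in (b).
\end{example}

\begin{example}
Bound (a) can be nearly exact when the resolution is not quasi-pure. Following Stanley \cite{St}, let $A$ be the trivial extension of $K[y_1,\dots,y_r]/(y_1,\dots,y_r)^4$ by its canonical module. It is Gorenstein with $h$-vector $(1,c,r(r+1),c,1)$, where $c=r+\binom{r+2}{3}$.

Its ideal has initial degree two, and $y_1^4$ is a minimal generator. So $m_{c-1}=N-M_1\le c$, which forces $m_l=l+1$ and $M_l=l+3$ for $l<c$. Theorem \ref{ES} gives $e\ge c+4$, and Theorem \ref{gor}(a) gives $e\ge2c+4$. The true value is $2c+2+r(r+1)$, whose ratio to our bound tends to $1$ as $r\to\infty$.
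\end{example}

\begin{remark}\label{parity}
The bound stated in the arXiv version of \cite{EKS} is
\[
c!\,e\le\prod_{l=1}^k\min\{M_l,\lfloor N/2\rfloor\}\prod_{l=k+1}^c\max\{m_l,\lceil N/2\rceil\}.
\]
Its right side equals $\Psi(0)$ unless $c$ is even and $N$ is odd. In that case $\Psi(0)$ has the factor $N+1$ in place of the last factor $N$. The ideal $(x_1,x_2^2)$ shows that some such change is necessary.
\end{remark}

\section{Codimension two algebras and codimension three Gorenstein algebras}\label{sec4}

In these cases the possible Betti tables are known, and both theorems reduce to arranging intervals of given total length.

In codimension two, let $m_1=a_0\le\dots\le a_t$ be the degrees of the generators and $b_1\le\dots\le b_t$ those of the syzygies. By the Hilbert-Burch theorem, such degrees occur if and only if $a_k<b_k$ for $k\ge1$ and $\sum_{k\ge1}(b_k-a_k)=m_1$; see \cite[Chapter 3]{Ei}. They are then realized by a monomial ideal. Sorting the left and right endpoints separately, we see that any family of integer intervals $[a,b]$ with $m_1\le a<b$ and total length $m_1$ gives a Betti table. By \eqref{ps},
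\begin{equation}\label{e2}
2e=\sum_{k=1}^t(b_k^2-a_k^2)-m_1^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{two}]
The function $\rho_p$ is even, periodic, concave on $[0,p]$ and zero at $0$. Hence it is subadditive. Also $\ell\,|p-\ell|\ge\rho_p(\ell)$ for $\ell\ge0$.

(a) An interval $[a,b]$ of length $\ell$ with $a\ge m_1$ and $b\ge m_2$ has $a+b\ge m_1+m_2+|p-\ell|$. So
\[
b^2-a^2\ge\ell(m_1+m_2)+\rho_p(\ell).
\]
The last interval is $[M_1,M_2]$, and the others have total length $m_1-g$. Thus \eqref{e2} gives
\[
2e\ge g(M_1+M_2)+(m_1-g)(m_1+m_2)+\rho_p(m_1-g)-m_1^2,
\]
which is (a).

(b) In the same way, an interval of length $\ell$ with $a\le M_1$ and $b\le M_2$ has $b^2-a^2\le\ell(M_1+M_2)-\rho_g(\ell)$. The first interval $[a_1,m_2]$ has length at least $w$. Cut off its part $[m_2-w,m_2]$, and apply the estimate to everything that remains. We get
\[
2e\le w(2m_2-w)+(m_1-w)(M_1+M_2)-\rho_g(m_1-w)-m_1^2,
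\]
which rearranges to (b).

Suppose that $m_2\le M_1$. Then $t\ge2$, so $m_1>g$. Write $m_1-g=qp+r$ with $0\le r<p$. Equality in (a) holds for the family consisting of $[M_1,M_2]$, $q$ copies of $[m_1,m_2]$, and $[m_2-r,m_2]$. Next write $m_1-1=q'g+r'$ with $0\le r'<g$, so that $q'\ge1$. Equality in (b) holds for the family consisting of $[m_2-1,m_2]$, $q'$ copies of $[M_1,M_2]$, and $[M_1,M_1+r']$. Intervals of length zero are omitted. Both families have the prescribed $m_i$ and $M_i$.
\end{proof}

Now let $R/I$ be Gorenstein of codimension three, with generators of degrees $a_1\le\dots\le a_{2t+1}$ and with $N=m_3$. Put $u_k=N-2a_k$. By Buchsbaum and Eisenbud \cite{BE} and Diesel \cite{D}, such degrees occur over an algebraically closed field if and only if
\begin{equation}\label{diesel}
\sum_ku_k=N\qquad\text{and}\qquad u_k+u_{2t+3-k}>0\quad(2\le k\le t+1).
\end{equation}
The inequalities hold as soon as $u_2,\dots,u_{2t+1}$ can be matched in some way into pairs with positive sums, because matching largest with smallest maximizes the least sum. Formula \eqref{ps} with $f=(N/2-x)^3$ gives
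\begin{equation}\label{e3}
24e=N^3-\sum_ku_k^3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{three}]
Put $u=u_1=N-2m_1$. Since $N=M_1+m_2$, we have $u_{2t+1}=-v\le0$ and $u=v+2p$. To each pair in \eqref{diesel} attach the interval $[x,y]=[-u_{2t+3-k},u_k]$. It satisfies $|x|\le y\le u$, $x\le v$ and $x<y$, and one of these intervals has $x=v$. Their total length is $N-u=2m_1$.

Cut the intervals into cells $[z,z+2]$ with $z\equiv N\pmod2$. There are $m_1$ cells in all. Give the cell $[z,z+2]$ the weight $(z+2)^3-z^3=6(z+1)^2+2$. If $W$ is the total weight, then \eqref{e3} reads
\[
24e=N^3-u^3-W .
\]

(a) Let $w_1<\dots<w_p$ be the weights of the cells in $[v,u]$. Extend this sequence periodically, and put $C(\ell)=w_1+\dots+w_\ell$. Any $\ell$ consecutive terms have sum at least $C(\ell)$, so $C$ is superadditive.

Each of our intervals splits into at most three parts: an initial segment of $[v,u]$, the mirror image of such a segment, and cells in $[-v,v]$. A cell of the last kind has weight less than $C(1)$. Therefore, with $m_1=qp+r$,
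\[
W\le C(m_1)=q(u^3-v^3)+(v+2r)^3-v^3 .
\]
The right side equals
\[
2m_1(u^2+uv+v^2)-4r(p-r)(3v+2p+2r).
\]
Since $N^3-u^3=2m_1(N^2+Nu+u^2)$, we obtain
\[
24e\ge2m_1(N-v)(N+u+v)+4r(p-r)(3v+2p+2r).
\]
This is (a), because $N-v=2m_2$ and $u+v=D$.

(b) The cell $[v,v+2]$ occurs, and every cell has weight at least $2+6\varepsilon$. So
\[
W\ge6(v+1)^2+2+(m_1-1)(2+6\varepsilon).
\]
Together with $N^3-u^3=6m_1M_2^2+2m_1^3$, this gives (b).

Equality in (a) holds for $q$ copies of $[v,u]$ together with $[v,v+2r]$, where the latter is omitted if $r=0$. Equality in (b) holds for $[v,v+2]$ together with $m_1-1$ copies of $[-1,1]$ if $N$ is odd, or of $[0,2]$ if $N$ is even. Both families satisfy \eqref{diesel} and have the prescribed $m_1$, $M_1$ and $N$.
\end{proof}

\begin{remark}
All of \eqref{mnr3} is contained in our results. Note that $D=2(M_1-m_1)$ and $M_3-M_2=m_1$. If $m_2\le M_1$, the lower bound follows from Theorem \ref{three}(a), since $m_2>m_1$. If $M_1<m_2$, Theorem \ref{gor}(a) gives $6e\ge m_1M_2N=m_1m_2N+\frac12m_1ND$, and $N\ge2m_1$. The upper bound follows from Theorem \ref{main}(b), because $(M_2-m_1)(N-m_1)\ge N$ whenever $M_1>m_1$.
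\end{remark}

\begin{example}\label{naive}
The lower bound in \eqref{mnr2} suggests the inequality
\[
c!\,e\ge\prod_{i=1}^cm_i+\prod_{l=1}^{c-1}(M_c-M_l)\cdot\sum_{i=1}^c(M_i-m_i),
\]
which is an equality for complete intersections of type $(a,\dots,a,b)$ with $a\le b$. It is false for $c=3$. By \eqref{diesel} there is a Gorenstein ideal with $N=26$ and generators of degrees $10,10,10,10,12$. By \eqref{e3} it has $6e=4176$, while the right side equals $4200$.
\end{example}

\begin{example}
Migliore, Nagel and R\"omer asked whether Srinivasan's bound $6e\le M_1m_2m_3$ holds for all Gorenstein ideals of codimension three. Take the extremal algebra of Theorem \ref{three}(b) with $m_1=6$, $m_2=7$ and $M_1=22$. It has $N=29$, two generators of degree $6$, ten of degree $14$, and one of degree $22$. By \eqref{e3} its multiplicity is $747$, and
\[
6e=4482>4466=M_1m_2m_3 .
\]
So the answer is negative.
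\end{example}

\end{document}
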